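\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{assum}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\real}{\mathbb{R}}
\newcommand{\proofend}{\begin{flushright} $\square$ \end{flushright}}

\begin{document}
\begin{center}
{\sc \Large Polynomial termination of synchronous and asynchronous $k$-means algorithms on the line.}
\vspace{0.7cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Lloyd's method, or batch $k$-means, can take exponentially many iterations in every dimension $d\geq 2$. Whether it is polynomial for $d=1$ is a question that goes back to Dasgupta and to Har-Peled and Sadri, and we answer it positively. With $n$ data points on the line and $\kappa$ prototypes, the method stops after at most $\kappa n(n+1)$ moves of a prototype, whatever the positions and the weights of the points. The same bound holds if the prototypes are updated asynchronously, if ties are broken arbitrarily, and if means are replaced by medians. For asynchronous runs on weighted data it is optimal up to a constant factor. The proof measures the iterates against a virtual quantizer that the algorithm never computes. In the coordinates given by this quantizer, Lloyd's method becomes an agreement algorithm on a path, to which a discrete G-Lemma applies.
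\end{abstract}

\section{Introduction}
Lloyd's method \cite{LLO} is the standard heuristic for quantization and clustering. It assigns every data point to the nearest of $\kappa$ prototypes, replaces every prototype by the mean of the points assigned to it, and repeats. On a finite data set the procedure stops, because the distortion decreases and there are finitely many partitions. This argument only yields the bound $n^{O(\kappa d)}$ on the number of iterations for $n$ points of $\real^d$ (see Inaba et al.~\cite{INA}).\\

In general no polynomial bound exists. Arthur and Vassilvitskii \cite{AV} built runs of superpolynomial length in high dimension, and conjectured that this behavior starts at $d=2$. Vattani \cite{VAT} then obtained runs of length $2^{\Omega(n)}$ in the plane. This leaves the line, which is the setting for which Lloyd designed the method. There, Dasgupta \cite{DAS} proved a linear bound for $\kappa<5$, and Har-Peled and Sadri \cite{HPS} proved the bound $O(n\Delta^2)$, where $\Delta$ is the ratio of the largest to the smallest distance between data points. Both papers give runs of length $\Omega(n)$. The ratio $\Delta$ can be exponential in $n$, as it is in Vattani's construction, and to our knowledge no bound polynomial in $n$ and $\kappa$ was available for $d=1$.\\

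In this paper we prove such a bound. Write $w(t)=(w_1(t),\ldots,w_\kappa(t))$ for the prototypes after $t$ iterations. For any $n$ points of the line, with any positive weights and from any initialization, we show that
\begin{equation}\label{eq:intro}
\#\left\{(t,j) \;\vert\; w_j(t+1)\neq w_j(t)\right\}\leq \kappa n(n+1).
\end{equation}
Together with \cite{VAT}, this shows that the worst-case number of iterations is polynomial if and only if $d=1$. Inequality (\ref{eq:intro}) remains valid when an arbitrary set of prototypes is idle at each time, and in that generality the order $\kappa n^2$ is attained.\\

Our proof has a parallel in the analysis of distributed on-line quantization by Patra \cite{PAT}. There, a quantization procedure is written as an asynchronous averaging scheme in the sense of Tsitsiklis et al.~\cite{TSI}. Its iterates are compared with a virtual quantizer that no processor holds, the agreement vector, and the conclusion comes from an asynchronous form of the G-Lemma of Fort and Pag\`es \cite{FOR}. The two arguments run in opposite directions. In \cite{PAT} the averaging is part of the algorithm and determines the virtual quantizer. Here we choose a virtual quantizer $w^\star$ so that an averaging appears. If the prototypes and the cell boundaries are described by their ranks relative to $w^\star$, the resulting integers satisfy
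\[x^i(t+1)=\sum_{j}a^{i,j}(t)\,x^j(t),\]
where the $a^{i,j}(t)$ are convex weights between neighbors on a path. Such an iteration cannot increase a certain integer $G\in\{0,\ldots,\kappa\}$. We then exhibit $n(n+1)$ virtual quantizers such that every move of a prototype lowers $G$ for one of them.\\

Two classical ideas also enter. The virtual quantizers are built by a discrete version of the shooting procedure of Lloyd (Method II in \cite{LLO}) and Max \cite{MAX}. The decrease of $G$ is a form of Sturm's principle, by which a solution of a one-dimensional parabolic equation cannot gain intersections with a stationary solution (see Matano \cite{MAT}, and Smillie \cite{SMI} for tridiagonal systems). No theorem from any of these works is needed below.\\

Section \ref{sect:lloyd} sets up quantization on the line. Section \ref{sect:agree} treats the agreement algorithm on a path. Section \ref{sect:main} contains the asynchronous model, the main results and, in an Annex, all the proofs.

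\section{Quantization and Lloyd's method}\label{sect:lloyd}
\subsection{Overview}
The data are real numbers $z_1<\cdots<z_n$ with positive weights $\mu_1,\ldots,\mu_n$. Repeated observations are merged into a single weighted point. A quantizer is a vector $w$ with real components $w_1<\cdots<w_\kappa$, and its distortion is
\[C(w)\triangleq\frac12\sum_{i=1}^n\mu_i\min_{1\leq j\leq\kappa}(z_i-w_j)^2.\]

The usual way to bound the length of a run is to bound the decrease of $C$ from below. This is how the estimate of \cite{HPS} is obtained, and also the polynomial bound of Arthur et al.~\cite{AMR} for randomly perturbed data. For arbitrary data this approach meets an obstacle: a single move at a large scale releases enough distortion to pay for exponentially many moves at small scales. The obstacle is real even for $d=1$. Manthey and van Rhijn \cite{MVR} showed that the Hartigan--Wong method, another local search for $C$, can take exponentially many steps on the line.\\

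We shall therefore make no use of $C$. Our only input is that scalar Lloyd iterations preserve order, a well-known property (see Wu \cite{WU} for their convergence under continuous densities).

\subsection{Cells and centers, basic properties}
For $0\leq a<b\leq n$, the \emph{block} $(a,b]$ is the set $\{z_{a+1},\ldots,z_b\}$. There are $n(n+1)/2$ blocks, and every nonempty Vorono\"i cell is one of them.

\begin{definition}[Cuts]\label{def:cuts}
A vector of cuts for the quantizer $w$ is a sequence of integers $0=b_0\leq b_1\leq\cdots\leq b_\kappa=n$ such that, for $1\leq j<\kappa$ and $1\leq i\leq n$,
\[2z_i<w_j+w_{j+1}\;\Rightarrow\; i\leq b_j\qquad\text{and}\qquad 2z_i>w_j+w_{j+1}\;\Rightarrow\; i>b_j.\]
The cell of $w_j$ is the block $(b_{j-1},b_j]$. It is empty if $b_{j-1}=b_j$.
\end{definition}

A point lying exactly halfway between two prototypes may thus be given to either of them. In Lloyd's method, the center of a block is its weighted mean
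\begin{equation}\label{eq:mean}
m(a,b)=\frac{\sum_{a<i\leq b}\mu_iz_i}{\sum_{a<i\leq b}\mu_i}.
\end{equation}
Only the following features of this formula matter for the upper bound.

\begin{assum}[Monotone centers]\label{assum:centers}
Every block $(a,b]$ has a center $m(a,b)\in\real$, and
\begin{enumerate}
\item $z_{a+1}\leq m(a,b)\leq z_b$,
\item $m(a,b)\leq m(a',b')$ for any two blocks with $a\leq a'$ and $b\leq b'$.
\end{enumerate}
\end{assum}

The next lemma shows that the assumption covers $k$-means, with $\varphi(u)=u^2$, and $k$-medians, with $\varphi(u)=u$.

\begin{lemma}\label{lem:centers}
Let $\varphi$ be convex and strictly increasing on $[0,\infty)$, and let $m(a,b)$ be the smallest minimizer of $v\mapsto\sum_{a<i\leq b}\mu_i\varphi(|v-z_i|)$. Then Assumption \ref{assum:centers} holds.
\end{lemma}

\section{Asynchronous agreement on a path}\label{sect:agree}
\subsection{Model description}
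In an agreement algorithm (see Tsitsiklis et al.~\cite{TSI} and Blondel et al.~\cite{BLO}), processors repeatedly replace their values by convex combinations of the values they can see. We need the case of processors $0,1,\ldots,M$ placed along a path, with no delays and with both ends idle. For reals $u$ and $v$, we write $[u,v]$ for the segment between them, in whichever order they come.

\begin{definition}[Agreement step]\label{def:step}
Let $A\subset\{1,\ldots,M-1\}$ contain no two consecutive integers. The vector $y=(y^0,\ldots,y^M)$ is obtained from $x=(x^0,\ldots,x^M)$ by an agreement step with active set $A$ if
\[y^i\in[x^{i-1},x^{i+1}]\quad\text{for } i\in A,\qquad y^i=x^i\quad\text{for } i\notin A.\]
\end{definition}

The combining coefficients are not bounded from below, and no processor is required to be active at any time. Hence a consensus need not be reached. What we count instead is how often an active processor disagrees with both of its neighbors in the same direction.

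\subsection{A discrete G-Lemma}
Let $u_+$ be the positive part of $u$, and define the downward variation of $x$ by
\begin{equation}\label{eq:G}
G(x)\triangleq\sum_{i=1}^M\left(x^{i-1}-x^i\right)_+.
\end{equation}
The elementary identity below takes the place that the G-Lemma has in \cite{PAT}.

\begin{lemma}[Discrete G-Lemma]\label{lem:G}
If $y$ is obtained from $x$ by an agreement step with active set $A$, then
\[G(x)-G(y)=\sum_{i\in A}\dist\left(x^i,[x^{i-1},x^{i+1}]\right).\]
\end{lemma}

In particular $G$ never increases. For integer values, it loses at least one unit for each active processor whose value is a strict local extremum.

\section{Asynchronous Lloyd quantization}\label{sect:main}
\subsection{Introduction, model presentation}
Assumption \ref{assum:centers} is in force throughout this section.

\begin{definition}[Asynchronous run]\label{def:run}
A run starts from any quantizer $w(0)$. At time $t\geq0$, it produces $w(t+1)$ from $w(t)$ in three stages.
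\begin{enumerate}
\item A vector of cuts $b(t)$ for $w(t)$ is chosen.
\item A set of prototypes with nonempty cells is declared active. Each active prototype is replaced by the center of its cell, and the others stay in place.
\item Some of the prototypes whose cell was empty may be deleted. The remaining ones are renumbered.
\end{enumerate}
An active prototype whose value changes is said to \emph{move to} its cell, rightward or leftward according to the sign of the change.
\end{definition}

All choices may be made by an adversary. The prototypes remain strictly ordered. Indeed, an idle prototype lies strictly between the midpoints that bound its Vorono\"i interval, and an active one can reach such a midpoint only if it is a data point of its own cell.\\

A run is \emph{synchronous} if every prototype with a nonempty cell is active at every time. With the centers (\ref{eq:mean}) this is Lloyd's method, which stops at the first iteration without a move. The third stage covers the two usual conventions for an empty cell, namely dropping the prototype and leaving it where it is.

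\subsection{The virtual quantizers}
Fix a run, and let $S$ be the finite set formed by the components of $w(0)$ and the centers of all blocks. It contains the data points and every value that a prototype can take.

\begin{definition}[Virtual quantizer]\label{def:virtual}
A virtual quantizer consists of an integer $r\geq1$, indices $0=h_0<h_1<\cdots<h_r=n+1$ and reals $w^\star_1,\ldots,w^\star_r$ outside $S$ such that
\begin{align}
w^\star_\ell+w^\star_{\ell+1}&=2z_{h_\ell}, && 1\leq\ell<r,\label{eq:V1}\\
w^\star_\ell&<m(h_{\ell-1},h_\ell), && 1\leq\ell<r,\label{eq:V2}\\
w^\star_\ell&>m(h_{\ell-1}-1,h_\ell-1), && 1<\ell\leq r.\label{eq:V3}
\end{align}
\end{definition}

Relations (\ref{eq:V1}) and (\ref{eq:V2}) give $w^\star_\ell<z_{h_\ell}<w^\star_{\ell+1}$, so $w^\star$ is a quantizer, and each of its cell boundaries falls on a data point. If all these ties go to the left cell, the prototypes $w^\star_\ell$ with $\ell<r$ are pulled rightward. If they all go to the right cell, those with $\ell>1$ are pulled leftward. In this sense $w^\star$ is at rest, except possibly at its two ends.\\

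The number $r$ has nothing to do with $\kappa$. This freedom allows us to put a virtual prototype just beside the center of any given block.

\begin{prop}\label{prop:shoot}
For every block $(a,b]$ there exist a virtual quantizer and an index $1\leq\ell<r$ such that $h_{\ell-1}=a$, $h_\ell\leq b$, and $w^\star_\ell$ is larger than every element of $S$ below $m(a,b)$.
\end{prop}

\subsection{Trajectory analysis}
Fix a virtual quantizer. The rank of a value $v\in S$ and the rank of a cut $c\in\{0,\ldots,n\}$ are
\[P(v)\triangleq\#\left\{1\leq\ell\leq r\;\vert\; w^\star_\ell<v\right\},\qquad Q(c)\triangleq\#\left\{1\leq\ell<r\;\vert\; h_\ell\leq c\right\}.\]
Let $w$ be a quantizer with components in $S$, and let $0=b_0\leq\cdots\leq b_\kappa=n$ be integers, not necessarily cuts for $w$. We place $b_0,w_1,b_1,\ldots,w_\kappa,b_\kappa$ along a path, in this order, and define the vector $x=x(w,b)$ by
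\begin{equation}\label{eq:coord}
x^{2j}\triangleq Q(b_j)-j,\quad 0\leq j\leq\kappa,\qquad x^{2j-1}\triangleq P(w_j)-j,\quad 1\leq j\leq\kappa.
\end{equation}
In these coordinates, both halves of a Lloyd iteration are agreement steps.

\begin{prop}\label{prop:agree}
Let $x=x(w,b)$.
\begin{enumerate}
\item If $b$ is a vector of cuts for $w$, then $x^{2j}\in[x^{2j-1},x^{2j+1}]$ for $1\leq j<\kappa$.
\item If $b_{j-1}<b_j$ and $w_j=m(b_{j-1},b_j)$, then $x^{2j-1}\in[x^{2j-2},x^{2j}]$.
\end{enumerate}
\end{prop}

Along the run, set $G_t\triangleq G\left(x(w(t),b(t))\right)$. Lemma \ref{lem:G} leads to the following budget.

\begin{prop}\label{prop:budget}
Assume that $w(0)$ has $\kappa$ components.
\begin{enumerate}
\item For every virtual quantizer, $\kappa\geq G_0\geq G_1\geq\cdots\geq0$.
\item For the virtual quantizer that Proposition \ref{prop:shoot} attaches to a block, one has $G_{t+1}\leq G_t-1$ whenever a prototype moves rightward to this block at time $t$.
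\end{enumerate}
\end{prop}

The integer $G_t$ has a simple meaning. By formula (\ref{eq:count}) of the Annex, it is the number of prototypes minus the number of gaps $(w^\star_\ell,w^\star_{\ell+1})$ that contain a prototype. Thus, in the absence of deletions, the number of occupied gaps can only grow.

\subsection{Termination of Lloyd's method}
We can now state the main result.

\begin{theorem}[Termination Theorem]\label{thm:main}
Under Assumption \ref{assum:centers}, consider any asynchronous run on $n$ points of the line that starts with $\kappa$ prototypes. Then
\begin{enumerate}
\item for every block, there are at most $\kappa$ rightward moves and at most $\kappa$ leftward moves to this block,
\item the run contains at most $\kappa n(n+1)$ moves.
\end{enumerate}
In particular, Lloyd's method on the line stops within $\kappa n(n+1)+1$ iterations.
\end{theorem}

The second theorem describes how much room there is for improvement.

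\begin{theorem}[Long runs]\label{thm:lower}
Let the centers be the means (\ref{eq:mean}), and let $q\geq1$ be an integer.
\begin{enumerate}
\item For every even $\kappa\geq6$, there are $n=2\kappa+6q-4$ weighted points and an asynchronous run in which a move occurs at $2(\kappa-4)q^2$ different times, at least.
\item For every $\kappa\geq3$, there are $n=3\kappa+2q+4$ weighted points on which Lloyd's method, started from $\kappa$ of the points, performs at least $(\kappa-2)q$ iterations.
\end{enumerate}
No cell is ever empty in these runs.
\end{theorem}

For $q\geq\kappa$, statement 1 gives at least $\kappa n^2/96$ moves, so Theorem \ref{thm:main} is optimal up to a constant factor. For synchronous runs we do not determine the exact order. On weighted data with $n\geq6\kappa$ it lies between $\kappa n$ and $\kappa n^2$, by statement 2, and it is at least quadratic in $n$ when $\kappa$ is about $n/6$. Both constructions use weights of exponentially different sizes, so they do not improve the linear lower bounds of \cite{DAS,HPS} for equal weights.

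\subsection{Annex}
{\bf Proof of Lemma \ref{lem:centers}.} Let $g$ be the right derivative of the convex function $u\mapsto\varphi(|u|)$. It is nondecreasing, negative on $(-\infty,0)$ and nonnegative on $[0,\infty)$. With $F_{a,b}(v)\triangleq\sum_{a<i\leq b}\mu_ig(v-z_i)$, one has
\[m(a,b)=\min\left\{v\;\vert\; F_{a,b}(v)\geq0\right\},\]
which gives the first property. If $v<m(a,b)$ then $v<z_{b+1}$, so $F_{a,b+1}(v)<0$. Hence $m(a,b+1)\geq m(a,b)$. If $v=m(a,b)$ then $v>z_a$, so $F_{a-1,b}(v)\geq0$. Hence $m(a-1,b)\leq m(a,b)$. The second property follows by going from $(a,b]$ to $(a,b']$ and then to $(a',b']$.
\proofend

{\bf Proof of Lemma \ref{lem:G}.} For all reals $u$, $s$ and $v$,
\begin{equation}\label{eq:three}
(u-s)_++(s-v)_+=(u-v)_++\dist(s,[u,v]).
\end{equation}
An active processor $i$ appears in two terms of (\ref{eq:G}), and no term involves two active processors. It suffices to apply (\ref{eq:three}) with $u=x^{i-1}$ and $v=x^{i+1}$, first for $s=x^i$ and then for $s=y^i$.
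\proofend

{\bf Proof of Proposition \ref{prop:shoot}.} Choose $v_0<m(a,b)$ larger than every element of $S$ below $m(a,b)$. If $a\geq1$, then $z_a$ is such an element, so $v_0>z_a$. We also require that no number obtained from $v_0$ by at most $n$ reflections $v\mapsto2z_i-v$ belongs to $S$. This excludes finitely many values of $v_0$. All the virtual prototypes below are obtained by such reflections, so none of them equals the center of a block.\\

{\bf Shooting to the right.} Suppose we are given an index $0\leq h\leq n$ and a value $v\notin S$, with $v>z_h$ if $h\geq1$. Let $h'$ be the smallest index in $\{h+1,\ldots,n\}$ such that $m(h,h')>v$, and let $h'=n+1$ if there is none. We make $v$ the virtual prototype between the consecutive indices $h$ and $h'$.

If $h'\leq n$, condition (\ref{eq:V2}) holds by construction. If $h\geq1$, we must check condition (\ref{eq:V3}). When $h'=h+1$, one has $m(h-1,h'-1)=z_h<v$. When $h'>h+1$, the minimality of $h'$ gives
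\[m(h-1,h'-1)\leq m(h,h'-1)<v.\]
If $h'=n+1$ we stop. Otherwise $v<m(h,h')\leq z_{h'}$, so $2z_{h'}-v>z_{h'}$, and we repeat the step with the pair $(h',2z_{h'}-v)$.

We start this procedure from $(a,v_0)$. Since $m(a,b)>v_0$, its first step produces $h'\leq b$.\\

{\bf Shooting to the left.} Suppose we are given an index $1\leq h\leq n$ and a value $v\notin S$ with $v<z_h$. Let $h'$ be the largest index in $\{1,\ldots,h-1\}$ such that $m(h'-1,h-1)<v$, and let $h'=0$ if there is none. We make $v$ the virtual prototype between $h'$ and $h$.

If $h'\geq1$, condition (\ref{eq:V3}) holds by construction. Let us check condition (\ref{eq:V2}). When $h'=h-1$, one has $m(h',h)=z_h>v$. When $h'<h-1$, the index $h'+1$ fails the test above, so that
\[m(h',h)\geq m(h',h-1)>v.\]
If $h'=0$ we stop. Otherwise $v>m(h'-1,h-1)\geq z_{h'}$, and we repeat the step with the pair $(h',2z_{h'}-v)$.

If $a\geq1$, we start this procedure from $(a,2z_a-v_0)$. If $a=0$, it is not needed.\\

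The two procedures produce indices $0=h_0<\cdots<h_r=n+1$ and use $r-1\leq n$ reflections, which ensure (\ref{eq:V1}). The index $\ell$ such that $w^\star_\ell=v_0$ has the required properties.
\proofend

{\bf Proof of Proposition \ref{prop:agree}.} {\bf Proof of statement 1.} By (\ref{eq:coord}), we have to show that $Q(b_j)$ lies between $P(w_j)$ and $P(w_{j+1})-1$.

Let $\ell$ be the smaller of these two numbers, so that $\ell<r$. If $\ell\leq0$, then $Q(b_j)\geq\ell$ trivially. Otherwise $w_j>w^\star_\ell$ and $w_{j+1}>w^\star_{\ell+1}$. By (\ref{eq:V1}), $w_j+w_{j+1}>2z_{h_\ell}$, whence $h_\ell\leq b_j$ and $Q(b_j)\geq\ell$.

Now let $\ell$ be the larger of the two numbers plus one, so that $\ell\geq1$. If $\ell\geq r$, then $Q(b_j)<\ell$ trivially. Otherwise, since no virtual prototype belongs to $S$, we have $w_j<w^\star_\ell$ and $w_{j+1}<w^\star_{\ell+1}$. Thus $w_j+w_{j+1}<2z_{h_\ell}$, whence $h_\ell>b_j$ and $Q(b_j)<\ell$.\\

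{\bf Proof of statement 2.} We have to show that $P(w_j)$ lies between $Q(b_{j-1})+1$ and $Q(b_j)$.

Let $\ell$ be the smaller of these two numbers, so that $0\leq\ell<r$. If $\ell=0$, then $P(w_j)\geq\ell$ trivially. Otherwise $b_{j-1}\geq h_{\ell-1}$ and $b_j\geq h_\ell$. By Assumption \ref{assum:centers} and (\ref{eq:V2}),
\[w_j=m(b_{j-1},b_j)\geq m(h_{\ell-1},h_\ell)>w^\star_\ell,\]
that is, $P(w_j)\geq\ell$.

Now let $\ell$ be the larger of the two numbers plus one, so that $\ell\geq2$. If $\ell>r$, then $P(w_j)<\ell$ trivially. Otherwise $b_{j-1}<h_{\ell-1}$ and $b_j<h_\ell$ (recall that $h_r=n+1$). By Assumption \ref{assum:centers} and (\ref{eq:V3}),
\[w_j=m(b_{j-1},b_j)\leq m(h_{\ell-1}-1,h_\ell-1)<w^\star_\ell,\]
that is, $P(w_j)<\ell$.
\proofend

{\bf Proof of Proposition \ref{prop:budget}.} {\bf Proof of statement 1.} Grouping the terms of (\ref{eq:G}) cell by cell gives
\begin{equation}\label{eq:cells}
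G(x(w,b))=\sum_{j=1}^\kappa\Big[\big(Q(b_{j-1})+1-P(w_j)\big)_++\big(P(w_j)-Q(b_j)\big)_+\Big].
\end{equation}
Suppose that $b$ is a vector of cuts for $w$. By statement 1 of Proposition \ref{prop:agree} and identity (\ref{eq:three}), the two terms that contain an interior cut $b_j$ add up to $(P(w_j)+1-P(w_{j+1}))_+$. Since $Q(0)=0$, $Q(n)=r-1$ and $0\leq P(w_1)\leq\cdots\leq P(w_\kappa)\leq r$, we obtain
\begin{equation}\label{eq:count}
G(x(w,b))={\bf 1}_{\{P(w_1)=0\}}+\sum_{j=1}^{\kappa-1}{\bf 1}_{\{P(w_j)=P(w_{j+1})\}}+{\bf 1}_{\{P(w_\kappa)=r\}}.
\end{equation}
These $\kappa+1$ indicators cannot all equal one, because $r\geq1$. Therefore $G_0\leq\kappa$.

The pair $(w(t),b(t))$ is turned into $(w(t+1),b(t+1))$ by three operations, and none of them increases $G$.
\begin{itemize}
\item The active prototypes are replaced, the cuts being unchanged. By statement 2 of Proposition \ref{prop:agree}, this is an agreement step whose active processors all have odd indices, so Lemma \ref{lem:G} applies.
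\item For each deleted prototype $w_j$ we have $b_{j-1}=b_j$, and we remove one copy of this cut. This removes a nonnegative bracket from (\ref{eq:cells}) and leaves the other brackets unchanged.
\item The cuts are replaced by $b(t+1)$, the prototypes being unchanged. By statement 1 of Proposition \ref{prop:agree}, this is an agreement step whose active processors all have even indices, so Lemma \ref{lem:G} applies again.
\end{itemize}

{\bf Proof of statement 2.} Let $(a,b]$ be the block and let $\ell$ be as in Proposition \ref{prop:shoot}. Assume that the prototype $j$ moves rightward to $(a,b]$ at time $t$. Then $b_{j-1}(t)=a=h_{\ell-1}$ and $b_j(t)=b\geq h_\ell$. Moreover, $w_j(t)$ is an element of $S$ below $m(a,b)$, so $w_j(t)<w^\star_\ell$. For $x=x(w(t),b(t))$, this reads
\[x^{2j-2}=\ell-j,\qquad x^{2j-1}\leq\ell-j-1,\qquad x^{2j}\geq\ell-j.\]
Hence $\dist(x^{2j-1},[x^{2j-2},x^{2j}])\geq1$. The processor $2j-1$ is active in the first of the three operations, which therefore lowers $G$ by at least one.
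\proofend

{\bf Proof of Theorem \ref{thm:main}.} Fix a block. At a given time it is the cell of at most one prototype. By Proposition \ref{prop:budget}, there are thus at most $\kappa$ rightward moves to it.

Next, reflect the line through the origin. The reflected data, with the centers $\widetilde m(a,b)=-m(n-b,n-a)$, satisfy Assumption \ref{assum:centers}. The reflected run is a run in the sense of Definition \ref{def:run}, and leftward moves have become rightward moves. This proves statement 1. Statement 2 follows by summing over the two directions and the $n(n+1)/2$ blocks. Finally, Lloyd's method satisfies Assumption \ref{assum:centers} by Lemma \ref{lem:centers}, and each of its iterations but the last contains a move.
\proofend

{\bf Proof of Theorem \ref{thm:lower}.} {\bf Proof of statement 1.} We hold each prototype near a heavy point, and use groups of light points near the cell boundaries as counters.\\

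{\bf The data.} Write $\kappa=2L+2$, with $L\geq2$, and fix $K>4(q+L)$. The groups are indexed by the integers $i$ with $|i|\leq L$, and the prototypes by the half-integers $j$ with $|j|\leq L+\frac12$. Let $\Theta\triangleq\{-q+\frac12,-q+\frac32,\ldots,q-\frac12\}$, a set of $2q$ elements. For a small $\delta>0$, group $i$ consists of the points $2i+\delta\theta/2$, $\theta\in\Theta_i$, each of weight $\delta\nu_i$, where
\[(\Theta_i,\nu_i)\triangleq
\begin{cases}
(\Theta,\ 1/2) & \text{if } i=0;\\
(K\Theta,\ 1) & \text{if } |i|=1;\\
(\{0\},\ 2(|i|-1)) & \text{if } 2\leq|i|\leq L.
\end{cases}\]
Set $Y_i\triangleq\nu_i\,\#\Theta_i$, $Y_{\pm(L+1)}\triangleq0$ and $K_j\triangleq K^{|j|-1/2}$. For each $j$, we add a heavy point of weight $1/K_j$ at
\[2j+\delta K_j\left(Y_{j-1/2}-Y_{j+1/2}\right)/2.\]
In total there are $\kappa+6q+2(L-1)=n$ points.\\

{\bf The limiting rules.} Suppose that $w_j=2j+\delta\omega_j+O(\delta^2)$ for all $j$, with $\omega_j$ independent of $\delta$. For small $\delta$, each heavy point lies in the cell of its own prototype. The point of group $i$ with parameter $\theta$ goes to the prototype $i-\frac12$ if $\theta<\omega_{i-1/2}+\omega_{i+1/2}$, and to the prototype $i+\frac12$ if the opposite strict inequality holds. Let $\delta(Y_i/2+y_i)$ be the weight that group $i$ gives to its left prototype, and let $y_{\pm(L+1)}\triangleq0$. Expanding (\ref{eq:mean}) to first order in $\delta$ shows that activating the prototype $j$ preserves the form of $w_j$ and performs the assignment
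\begin{equation}\label{eq:assign}
\omega_j\leftarrow K_j\left(y_{j-1/2}+y_{j+1/2}\right).
\end{equation}
The schedule below is finite and never meets an equality $\theta=\omega_{i-1/2}+\omega_{i+1/2}$. By induction on time, it is therefore followed exactly by a true run when $\delta$ is small enough.

For $i\neq0$, call \emph{outer prototype} of group $i$ the adjacent prototype $j$ with $|j|=|i|+\frac12$, and write $\omega_j=K^{|i|}e_i$. Set also $e_0\triangleq\omega_{-1/2}+\omega_{1/2}$. We maintain three properties: all the $e_i$ are integers, $e_i\neq0$ for $|i|\geq2$, and $|\omega_j|\leq2(q+L)K_j$ for all $j$. For $i\neq0$, the sum $\omega_{i-1/2}+\omega_{i+1/2}$ then differs from $K^{|i|}e_i$ by less than $K^{|i|}/2$. Writing $\clip$ for the projection onto $[-q,q]$, we see that no equality occurs and that
\[2y_0=\clip(e_0),\qquad y_{\pm1}=\clip(e_{\pm1}),\qquad y_i=(|i|-1)\sgn(e_i)\quad\text{for }2\leq|i|\leq L.\]
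In view of (\ref{eq:assign}), we dispose of the following operations. Each of them preserves the three properties and changes at most one of the $y_i$.
\begin{itemize}
\item $O_0$ activates the two prototypes $\pm\frac12$. Its effect is $2y_0\leftarrow\clip(2y_0+y_1+y_{-1})$.
\item $O_{\pm1}$ activates the outer prototype of group $\pm1$. Its effect is $y_{\pm1}\leftarrow\clip(y_{\pm1}+y_{\pm2})$.
\item $O_{\pm i}$, for $2\leq i<L$, activates the outer prototype of group $\pm i$. Since $|y_{\pm(i+1)}|>|y_{\pm i}|$, it gives $y_{\pm i}$ the sign of $y_{\pm(i+1)}$.
\end{itemize}

{\bf The schedule.} We start with $\omega_{\pm1/2}=-q/2$, $e_1=-q$, $e_{-1}=q$, and $e_i=-e_{-i}=(-1)^i$ for $2\leq i\leq L$. A \emph{round} begins in a state where, for some $\sigma\in\{-1,1\}$,
\[2y_0=-q,\qquad y_2=-y_{-2}=\sigma,\qquad y_1=-y_{-1}=-\sigma q.\]
The initial state has this form with $\sigma=1$. One of the operations $O_1$ and $O_{-1}$ raises $y_1+y_{-1}$ by one, and the other lowers it by one. Call them $U$ and $D$ respectively. The round consists of $q$ repetitions of the sequence
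\[U,\quad O_0\ (2q\text{ times}),\quad D,\quad D,\quad O_0\ (2q\text{ times}),\quad U.\]
In each repetition, $2y_0$ goes from $-q$ to $q$ and back by unit steps, while $y_1$ changes by $2\sigma$ and $y_{-1}$ by $-2\sigma$. Each of the $4q^2$ operations $O_0$ of the round changes the cells, so it contains a move. At the end of the round, $y_1=-y_{-1}=\sigma q$.

We then apply $O_{\pm2},\ldots,O_{\pm(L-1)}$ in this order. After $k\leq L-2$ such passes, $y_{\pm2}$ has the initial sign of $y_{\pm(k+2)}$. Thus each of the first $L-2$ passes reverses $\sigma$, and a new round can begin. We obtain $L-1$ rounds, and $4(L-1)q^2=2(\kappa-4)q^2$.\\

{\bf Proof of statement 2.} Set $N\triangleq2\kappa+2q+4$ and $\rho\triangleq N+2$. The $n=\kappa+N$ data points are
\begin{itemize}
\item $\kappa-1$ points of $[-1,0]$, of total weight $1$,
\item a \emph{gate} at $1$, of weight $q$,
\item the \emph{track} points $\rho^i$, of weight $\rho^{-i}$, for $1\leq i\leq N$.
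\end{itemize}
The mean $m$ of a block that contains the gate and $c$ track points satisfies
\begin{equation}\label{eq:gate}
\frac{q+c-1}{q+2}\leq m\leq1+\frac cq.
\end{equation}
The mean of a block made of $c$ track points, the first of which is $z$, satisfies
\begin{equation}\label{eq:track}
c\left(1-1/\rho\right)z\leq m\leq cz.
\end{equation}

We start from the $\kappa$ leftmost points and give ties to the left cell. At the first iteration only $w_\kappa$ moves, and it moves rightward. Cuts are nondecreasing functions of the prototypes, and means are nondecreasing functions of the cuts. By induction, all prototypes and cuts are nondecreasing in time. No cell becomes empty during this induction: the last point of cell $j$ at time $t$ is at least $w_j(t+1)$, and $b_j(t+1)\geq b_j(t)$, so this point is still in cell $j$ at time $t+1$.\\

{\bf The gate ends in the first cell.} Suppose that, when the method stops, the gate is in a cell $j\geq2$. Every prototype is at least $-1$. Hence, if $z$ is any point of a cell $i\geq2$, then $w_i<2z+1$. For the gate this gives $w_j<3$, and by (\ref{eq:gate}) cell $j$ has at most $2q+6$ track points. For a later cell, (\ref{eq:track}) gives $c(1-1/\rho)<2+1/\rho$, so $c\leq2$ because $\rho\geq4$. Altogether $N\leq2q+6+2(\kappa-2)=N-2$, which is absurd.\\

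{\bf The gate stays long in each cell.} The gate starts in cell $\kappa$. The index of its cell drops by at most one per iteration, since the prototype of the preceding cell is updated to a nonpositive value. So the gate visits every cell. Fix $2\leq j\leq\kappa-1$, and let $t$ be the first time at which the gate is in cell $j$. By (\ref{eq:gate}), $w_{j+1}(t)\leq1+N<\rho$, so cell $j$ contains no track point at time $t$.

As long as the gate is in cell $j$, cell $j+1$ is made of track points. If $z$ is the first of them, then by (\ref{eq:track}) the next value of $w_{j+1}$ is at most $Nz<\rho z$. Hence cell $j$ gains at most one track point per iteration. On the other hand, the gate can pass to cell $j-1$ only when $w_j\geq2$, which by (\ref{eq:gate}) requires at least $q$ track points in cell $j$. The gate therefore spends at least $q$ iterations in each of these $\kappa-2$ cells.
\proofend

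\begin{thebibliography}{99}
\bibitem{AMR} D.~Arthur, B.~Manthey and H.~R\"oglin. Smoothed analysis of the $k$-means method. \emph{Journal of the ACM}, 58(5), 2011.
\bibitem{AV} D.~Arthur and S.~Vassilvitskii. How slow is the $k$-means method? In \emph{Proceedings of the 22nd Symposium on Computational Geometry}, 144--153, 2006.
\bibitem{BLO} V.~D.~Blondel, J.~M.~Hendrickx, A.~Olshevsky and J.~N.~Tsitsiklis. Convergence in multiagent coordination, consensus, and flocking. In \emph{Proceedings of the 44th IEEE Conference on Decision and Control}, 2996--3000, 2005.
\bibitem{DAS} S.~Dasgupta. How fast is $k$-means? In \emph{Proceedings of the 16th Conference on Learning Theory}, 735, 2003.
\bibitem{FOR} J.-C.~Fort and G.~Pag\`es. Convergence of stochastic algorithms: from the Kushner--Clark theorem to the Lyapounov functional method. \emph{Advances in Applied Probability}, 28:1072--1094, 1996.
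\bibitem{HPS} S.~Har-Peled and B.~Sadri. How fast is the $k$-means method? \emph{Algorithmica}, 41:185--202, 2005.
\bibitem{INA} M.~Inaba, N.~Katoh and H.~Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. In \emph{Proceedings of the 10th Symposium on Computational Geometry}, 332--339, 1994.
\bibitem{LLO} S.~P.~Lloyd. Least squares quantization in PCM. \emph{IEEE Transactions on Information Theory}, 28:129--137, 1982.
\bibitem{MVR} B.~Manthey and J.~van Rhijn. Worst-case and smoothed analysis of the Hartigan--Wong method for $k$-means clustering. In \emph{Proceedings of the 41st Symposium on Theoretical Aspects of Computer Science}, 2024.
\bibitem{MAT} H.~Matano. Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. \emph{Journal of the Faculty of Science, University of Tokyo, Section IA}, 29:401--441, 1982.
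\bibitem{MAX} J.~Max. Quantizing for minimum distortion. \emph{IRE Transactions on Information Theory}, 6:7--12, 1960.
\bibitem{PAT} B.~Patra. Convergence of distributed asynchronous learning vector quantization algorithms. \emph{Journal of Machine Learning Research}, 12:3431--3466, 2011.
\bibitem{SMI} J.~Smillie. Competitive and cooperative tridiagonal systems of differential equations. \emph{SIAM Journal on Mathematical Analysis}, 15:530--534, 1984.
\bibitem{TSI} J.~N.~Tsitsiklis, D.~P.~Bertsekas and M.~Athans. Distributed asynchronous deterministic and stochastic gradient optimization algorithms. \emph{IEEE Transactions on Automatic Control}, 31:803--812, 1986.
\bibitem{VAT} A.~Vattani. $k$-means requires exponentially many iterations even in the plane. \emph{Discrete and Computational Geometry}, 45:596--616, 2011.
\bibitem{WU} X.~Wu. On convergence of Lloyd's method I. \emph{IEEE Transactions on Information Theory}, 38:171--174, 1992.
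\end{thebibliography}

\end{document}
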